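\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Conf}{\mathcal{F}}
\newcommand{\UConf}{\mathcal{B}}
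\newcommand{\Sep}{\mathcal{R}}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Ntop}{N_{\mathrm{top}}}
\newcommand{\etop}{e_{\mathrm{top}}}

\begin{document}

\title{Optimal $k$-regular maps to Grassmannians of large rank\\ via Ulrich modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(\tau,n,k)$ be the least $N$ for which there is a continuous map
$\CC^n\to\Gr(\tau,N)$ sending any $k$ distinct points to independent subspaces.
We prove that for all $n$, $k$ and all sufficiently large $\tau$ this number
equals the lower bound coming from vector bundles on the configuration space.
For such $\tau$, the trivial lower bound $\tau k$ is attained exactly when $\tau$
is divisible by $\prod_{p\leq k}p^{n-1}$, and the general upper bound
$\tau k+n(k-1)-1$ of Jelisiejew and Keneshlou improves to
$\tau k+n(k-1)-\lfloor k/2\rfloor$. The main step replaces linear projections by
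Ulrich modules on a complete intersection. We also show, for all $\tau$, $n$, $k$,
that a holomorphic $k$-regular map has $N\geq\tau k+(n-1)(k-1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\geq1$ and $k\geq2$, and let $\Gr(\tau,N)$ be the Grassmannian of
$\tau$-dimensional subspaces of $\CC^N$. One calls a continuous map
$f\colon\CC^n\to\Gr(\tau,N)$ \emph{$k$-regular} if the sum $f(x_1)+\dots+f(x_k)$
is direct whenever $x_1,\dots,x_k$ are distinct. Such a map amounts to $N$
continuous functions $\CC^n\to\CC^\tau$ whose linear combinations interpolate
arbitrary values at any $k$ nodes. The problem is to find the least possible
$N=N(\tau,n,k)$. For $\tau=1$ it goes back to Chebyshev and Borsuk,
see~\cite{bjjm}.

The best general upper bounds come from punctual Hilbert schemes. Extending the
work of Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek~\cite{bjjm} on
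$\tau=1$, Jelisiejew and Keneshlou~\cite[Theorem~1.1]{jk} proved that
\begin{equation}\label{eq:jk}
    N(\tau,n,k)\leq
    \begin{cases}
        \tau k+(n-1)(k-1) & \text{if } k\leq 8, \text{ or if } \tau\leq2 \text{ and } k\leq 11,\\
        \tau k+n(k-1)-1 & \text{in general.}
    \end{cases}
\end{equation}
Lower bounds come from an observation of Cohen and Handel~\cite{ch}. Let
$\UConf_k$ be the space of $k$-element subsets $Z\subset\CC^n$, and let $\xi$ be
the rank $k$ bundle on $\UConf_k$ whose fiber at $Z$ consists of the functions
$Z\to\CC$. Write $\Ntop(\tau,n,k)$ for the least number of continuous sections
that generate $\xi^{\oplus\tau}$. A $k$-regular map provides such sections, so
\[
    \tau k\leq \Ntop(\tau,n,k)\leq N(\tau,n,k).
\]
The lower bounds of~\cite{bclz,bcclz} are obtained in this way, using
characteristic classes. There is no evident converse: the value of a section at a
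point of $Z$ may depend on all of $Z$, whereas a regular map sees one point at a
time.

Our main result is that the converse does hold once $\tau$ is large.

\begin{theorem}\label{thm:main}
    For all $n$ and $k$ there is a $\tau_0=\tau_0(n,k)$ such that
    \[
        N(\tau,n,k)=\Ntop(\tau,n,k)\qquad\text{for every }\tau\geq\tau_0.
    \]
    Let $s=\prod_{p\leq k}p^{n-1}$, the product being taken over primes. For
    $\tau\geq\tau_0$ the following hold.
    \begin{enumerate}
        \item\label{it:period} The difference $N(\tau,n,k)-\tau k$ depends only on
            $\tau$ modulo $s$. We have $N(\tau,n,k)=\tau k$ if and only if $s$
            divides $\tau$.
        \item\label{it:general} In all cases
            $N(\tau,n,k)\leq\tau k+n(k-1)-\lfloor k/2\rfloor$.
        \item\label{it:composite} If $k$ is neither a prime power nor twice a
            prime power, then
            $N(\tau,n,k)\leq\tau k+\lfloor(2n-1)(k-2)/2\rfloor$.
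        \item\label{it:prime} If $k\leq 2n+1$ is prime, then
            $N(\tau,n,k)\leq\tau k+(n-1)(k-1)$, with equality whenever $k$ does
            not divide $\binom{\tau+n-2}{n-1}$.
    \end{enumerate}
\end{theorem}

The construction has three steps.
\begin{enumerate}
    \item We find one rank $\tau_1$ for which there is a $k$-regular map to
        $\Gr(\tau_1,\tau_1k)$.
    \item Given $N$ sections generating $\xi^{\oplus\tau}$, we replace them by $N$
        generating sections that are finite sums of products of functions of a
        single point.
    \item We remove the products by linearization. This uses some number $m$ of
        copies of the map from the first step, and yields a $k$-regular map to
        $\Gr(\tau+m\tau_1,N+m\tau_1k)$. The \emph{excess} $N-\tau k$ is
        unchanged.
\end{enumerate}
The first step is explicit, and we state it separately.

\begin{theorem}\label{thm:haar}
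    Let $h=\binom{n+k-1}{n}$ and $\tau_1=\prod_{j=1}^k j^{h^j}$. There is a
    $k$-regular map $\CC^n\to\Gr(\tau_1,\tau_1k)$ given by polynomials in the
    coordinates and their conjugates. Hence $N(\tau,n,k)=\tau k$ for every
    multiple $\tau$ of $\tau_1$.
\end{theorem}

In the language of approximation theory this is a vector-valued Haar, or
Chebyshev, system: every interpolation problem with $k$ nodes has exactly one
solution. Real scalar Haar systems exist only on subsets of the
circle~\cite{mairhuber}, and Shashkin~\cite{shashkin} showed that a compactum
carrying an $\RR^r$-valued one embeds in $\RR^r$. By Theorem~\ref{thm:haar},
every subset of a Euclidean space carries one if $r$ is chosen suitably. The cases
$n=1$ and $k=2$ are classical, by Vandermonde matrices and Clifford modules
respectively. We know of no earlier example with $n\geq2$ and $k\geq3$.

The maps behind~\eqref{eq:jk} are holomorphic maps on a small ball, which is then
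identified with $\CC^n$ by a homeomorphism. Our last theorem shows that no
construction of this kind can give Theorem~\ref{thm:haar} for $n\geq2$.

\begin{theorem}\label{thm:holomorphic}
    Let $\tau\geq1$ and let $U\subset\CC^n$ be nonempty and open. If a holomorphic
    map $U\to\Gr(\tau,N)$ is $k$-regular, then $N\geq\tau k+(n-1)(k-1)$.
\end{theorem}

Thus the first line of~\eqref{eq:jk} is optimal among holomorphic maps. It was
conjectured in~\cite{bjjm} that $N(1,n,k)=n(k-1)+1$.
Theorem~\ref{thm:holomorphic} proves the conjectured lower bound for holomorphic
maps and all $k$. In particular it answers the question of Micha{\l}ek and
Miller~\cite[\S4]{mm} whether the known lower bounds can be raised for polynomial
maps. The table compares the main estimates.

\begin{center}
    \begin{tabular}{l l l}
        source & range & least excess $N-\tau k$\\
        \toprule
        \cite{jk} & all $\tau$, $k$ & $\leq n(k-1)-1$\\
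        \cite{jk} & $k\leq8$, or $\tau\leq2$ and $k\leq11$ & $\leq(n-1)(k-1)$\\
        Theorem~\ref{thm:main} & all $k$, $\tau\geq\tau_0$ & $\leq n(k-1)-\lfloor k/2\rfloor$\\
        Theorem~\ref{thm:main} & all $k$, $\tau\geq\tau_0$, $s\mid\tau$ & $=0$\\
        Theorem~\ref{thm:holomorphic} & all $\tau$, $k$, holomorphic maps & $\geq(n-1)(k-1)$
    \end{tabular}
\end{center}

We do not settle the problem for small $\tau$. The number $\tau_1$ is very large,
we give no explicit value of $\tau_0$, and we obtain no new upper bound for
$\tau=1$. For continuous maps, the conjecture of~\cite{bjjm} remains open.

\subsection{Proof ideas I: a nonlinear center of projection}

In~\cite{bjjm,jk} one starts from a regular map to a large space and projects from
a linear center that misses all spans of $k$ points. The second line
of~\eqref{eq:jk} then follows because the smoothable locus of the punctual Hilbert
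scheme has dimension at most $n(k-1)-1$. This dimension estimate is sometimes an
equality, for instance for $(n,k)=(5,10)$, $(4,20)$ and $(3,96)$;
see~\cite{ercan}.

We allow the center to be a complete intersection of higher degree. Its
codimension can then be as small as $k$. Indeed, send each point of $\CC^n$ to a
rank one Hermitian matrix $vv^*$, in such a way that any $k$ of the vectors $v$
are independent. A nontrivial complex combination of $k$ of these matrices is
never nilpotent, and so it lies outside the variety
\[
    \tr M=\tr M^2=\dots=\tr M^k=0.
\]
One cannot project from this variety. However, like every complete intersection,
it carries an Ulrich module~\cite{hub}, whose presentation is a
$\tau\times\tau k$ matrix of \emph{linear} forms. This matrix takes the place of
the projection. Eisenbud and Schreyer~\cite{es} used Ulrich modules in a similar
way to detect whether a linear space meets a variety. We build the matrix directly
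in~\S\ref{sec:haar}, so that no knowledge of Ulrich modules is needed.

\subsection{Proof ideas II: from sections to maps}

Evaluating a Haar system at $k$ distinct points gives an invertible matrix. With
its inverse one can express the sums $g(x_1)+\dots+g(x_k)$, and hence all
symmetric functions with separated variables. In turn, any expression built from
products and such inverses is a Schur complement of a larger matrix in which each
row depends on one point only. This is the familiar linearization by enlargement,
used for example in~\cite{ab}.

To separate the variables we would like to approximate by polynomials, but
$\UConf_k$ is not compact. We therefore first arrange that the sections depend
only on the directions of the vectors $x_i-x_j$. This introduces the denominators
$|x_i-x_j|$, in which the variables are not separated. Assouad's embedding
theorem~\cite{assouad} provides substitutes of the same order of magnitude in
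which they are.

\subsection*{Notation}

\begin{center}
\begin{tabular}{l c}
    object & symbol\\
    \toprule
    Ordered $k$-tuples $\xx=(x_1,\dots,x_k)$ of distinct points of $\CC^n$ & $\Conf_k$\\
    The unordered configuration space $\Conf_k/\Sk$ & $\UConf_k$\\
    The bundle $\Conf_k\times_{\Sk}\CC^k$ over $\UConf_k$ & $\xi$\\
    The matrices $A(x_1),\dots,A(x_k)$ stacked vertically & $A[\xx]$\\
    The least excess $N(\tau,n,k)-\tau k$ & $e(\tau)$\\
    Its topological counterpart $\Ntop(\tau,n,k)-\tau k$ & $\etop(\tau)$
\end{tabular}
\end{center}

\section{Preliminaries}

We restate the problem in terms of matrices and record the results on
configuration spaces that we quote.

\subsection{Regular matrices and formal solutions}

Every vector bundle on $\CC^n$ is trivial. Hence a continuous map
$\CC^n\to\Gr(\tau,N)$ sends $x$ to the row span of a continuous $\tau\times N$
matrix $A(x)$. The map is $k$-regular exactly when the $\tau k\times N$ matrix
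$A[\xx]$ has rank $\tau k$ for all $\xx\in\Conf_k$. We then call $A$ a
\emph{$k$-regular matrix}. Conversely, this rank condition forces every $A(x)$ to
have rank $\tau$, so each $k$-regular matrix defines a $k$-regular map.

\begin{example}\label{ex:veronese}
    The row of all $h=\binom{n+k-1}{n}$ monomials of degree less than $k$ is
    $k$-regular. Indeed, given $k$ distinct points, a product of $k-1$ affine
    functions can be made to vanish at all of them except a prescribed one.
\end{example}

\begin{definition}
    Let $S$ be a continuous $\tau k\times N$ matrix on $\Conf_k$, cut into blocks
    $S_1,\dots,S_k$ of $\tau$ consecutive rows. It is \emph{equivariant} if
    \[
        S_i(x_{\sigma(1)},\dots,x_{\sigma(k)})=S_{\sigma(i)}(x_1,\dots,x_k)
        \qquad\text{for all } i \text{ and all } \sigma\in\Sk .
    \]
    It is a \emph{formal solution of type $(\tau,N)$} if moreover it has rank
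    $\tau k$ everywhere.
\end{definition}

An equivariant column is the same as a section of $\xi^{\oplus\tau}$. Thus
$\Ntop(\tau,n,k)$ is the least $N$ for which a formal solution of type $(\tau,N)$
exists. If $A$ is $k$-regular, then $A[\xx]$ is a formal solution. Together with
direct sums of matrices, this gives
\begin{equation}\label{eq:subadditive}
    0\leq\etop(\tau)\leq e(\tau),\qquad
    e(\tau+\tau')\leq e(\tau)+e(\tau'),\qquad
    \etop(\tau+\tau')\leq\etop(\tau)+\etop(\tau').
\end{equation}
All these numbers are finite by Example~\ref{ex:veronese}.

\subsection{Topology of configuration spaces}\label{ssec:facts}

The following facts are used only in \S\ref{sec:estimates} and
\S\ref{sec:holomorphic}.
\begin{enumerate}
    \item[(C1)] The space $\UConf_k$ is homotopy equivalent to a finite CW complex
        of dimension $(2n-1)(k-1)$~\cite[\S3]{bz}.
    \item[(C2)] The rational Poincar\'e polynomial of $\Conf_r$ is
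        $\prod_{i=1}^{r-1}(1+it^{2n-1})$~\cite{cohen}.
    \item[(C3)] Let $p$ be a prime. The ring $\bigoplus_w H_*(\UConf_w;\FF_p)$,
        graded by degree and by the \emph{weight} $w$, is generated by classes
        whose weights have the form $p^j$ or $2p^j$, with $j\geq0$. For odd $p$,
        the generators of weight $p$ have degrees of the form $2i(p-1)$ or
        $2i(p-1)-1$. This is part of~\cite[Theorem~3.1]{cohen}: the generators
        arise by applying homology operations to the class of a point and to its
        bracket with itself.
    \item[(C4)] For a prime $p$, the natural map
        $H^i(\ZZ/p;\FF_p)\to H^i(\Conf_p/(\ZZ/p);\FF_p)$ is injective for
        $i\leq(2n-1)(p-1)$. This follows from Cohen's vanishing theorem,
        see~\cite[Theorem~6.1]{blz}.
    \item[(C5)] If the sum of $m$ copies of the real bundle
        $\Conf_k\times_{\Sk}\RR^k$ is stably trivial, then $p^{n-1}$ divides $m$
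        for every odd prime $p\leq k$; see~\cite{yang}
        and~\cite[Theorem~1.1]{cckn}.
\end{enumerate}

\section{Construction of regular maps to \texorpdfstring{$\Gr(\tau,\tau k)$}{Gr(tau, tau k)}}\label{sec:haar}

This section is devoted to Theorem~\ref{thm:haar}.

\subsection{Linear matrices attached to a complete intersection}

The next two lemmas are what we need from the theory of Ulrich modules. The first
is the standard construction of modules over generalized Clifford algebras,
see~\cite{childs,hub}.

\begin{lemma}\label{lem:root}
    Let $P$ be a form of degree $j$ on a complex vector space $W$, written as a
    sum of $m$ products of linear forms. There are a vector space $E$ of dimension
    $j^m$ and a linear map $\Gamma\colon W\to\End(E)$ such that
    $\Gamma(w)^j=P(w)\cdot I$ for all $w\in W$.
\end{lemma}
\begin{proof}
    Write $P=\sum_{t=1}^m\prod_{i\in\ZZ/j}\ell_{t,i}$. Let $\zeta$ be a primitive
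    $j$-th root of unity and let $(\epsilon_i)_{i\in\ZZ/j}$ be a basis of $\CC^j$.
    Define
    \[
        C_t(w)\epsilon_i=\ell_{t,i}(w)\epsilon_{i+1},\qquad
        D\epsilon_i=\zeta^i\epsilon_i .
    \]
    Then $C_t^j=\prod_i\ell_{t,i}\cdot I$, $D^j=I$ and $DC_t=\zeta C_tD$. On
    $E=(\CC^j)^{\otimes m}$ put
    $X_t=D^{\otimes(t-1)}\otimes C_t\otimes I^{\otimes(m-t)}$, so that
    $X_uX_t=\zeta X_tX_u$ for $t<u$. If $YX=\zeta XY$, then
    $(X+Y)^j=X^j+Y^j$, because the intermediate Gaussian binomial coefficients
    vanish at $\zeta$. By induction, $\Gamma=X_1+\dots+X_m$ satisfies
    $\Gamma^j=\sum_tX_t^j=P\cdot I$.
\end{proof}

\begin{lemma}\label{lem:koszul}
    Let $E$ be a finite-dimensional vector space and let
    $\Gamma_1,\dots,\Gamma_k\colon\CC^k\to\End(E)$ be linear maps. Suppose that
    for every $a\neq0$ the operators $\Gamma_1(a),\dots,\Gamma_k(a)$ commute and
    at least one of them is invertible. Then the map
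    \[
        E^{\oplus k}\to\Hom(\CC^k,E),\qquad
        (u_1,\dots,u_k)\mapsto\Big(a\mapsto\sum_{j=1}^k\Gamma_j(a)u_j\Big)
    \]
    is bijective.
\end{lemma}
\begin{proof}
    The commuting operators $\Gamma_j$ define a Koszul complex of vector bundles
    on $\PP^{k-1}$,
    \[
        0\to E\otimes\OO(1-k)\to\dots\to E^{\oplus\binom k2}\otimes\OO(-1)
        \to E^{\oplus k}\otimes\OO\xrightarrow{\ \partial\ }E\otimes\OO(1)\to0 .
    \]
    On the fiber at $[a]$, each $\Gamma_j(a)$ acts by a map homotopic to zero. One
    of these maps is invertible, so the complex is exact. The bundles
    $\OO(-1),\dots,\OO(1-k)$ have no cohomology in any degree, and therefore
    neither has $\ker\partial$. So $\partial$ is bijective on global sections,
    which is the assertion.
\end{proof}

\subsection{Spans of Hermitian matrices of rank one}

The next lemma is the place where complex conjugation is essential.

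\begin{lemma}\label{lem:nilpotent}
    Let $v_1,\dots,v_k\in\CC^h$ be independent column vectors and let
    $M=\sum_i a_iv_iv_i^*$, where $0\neq a\in\CC^k$. Then $\tr M^j\neq0$ for some
    $1\leq j\leq k$.
\end{lemma}
\begin{proof}
    Discard the terms with $a_i=0$, and let $r\geq1$ terms remain. Then
    $M=G\Delta G^*$, where $G$ is an $h\times r$ matrix of rank $r$ and $\Delta$
    is an invertible diagonal matrix. We have $\tr M^j=\tr(\Delta G^*G)^j$. If
    these traces vanished for $j=1,\dots,r$, then $\Delta G^*G$ would be nilpotent
    by Newton's identities. But it is invertible, since $G^*G$ is positive
    definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
    Let $W$ be the space of complex $h\times h$ matrices. The form $\tr M^j$ on
    $W$ is a sum of $h^j$ monomials. By Lemma~\ref{lem:root} there are linear maps
    $\Gamma_j\colon W\to\End(E_j)$ with $\dim E_j=j^{h^j}$ and
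    $\Gamma_j(M)^j=\tr(M^j)\cdot I$. Let $\Gamma_j$ act on
    $E=E_1\otimes\dots\otimes E_k$ through the $j$-th factor. Then
    $\dim E=\tau_1$, and operators with different indices commute.

    Let $v(x)\in\CC^h$ be the column of monomials from Example~\ref{ex:veronese},
    and put $M(x)=v(x)v(x)^*$. Define the $\tau_1\times\tau_1k$ matrix
    \begin{equation}\label{eq:H}
        H(x)=\big(\,\Gamma_1(M(x))\ \big|\ \cdots\ \big|\ \Gamma_k(M(x))\,\big).
    \end{equation}
    Fix $\xx\in\Conf_k$. The vectors $v(x_i)$ are independent. By
    Lemma~\ref{lem:nilpotent}, the linear maps
    $a\mapsto\Gamma_j\big(\sum_ia_iM(x_i)\big)$ satisfy the assumptions of
    Lemma~\ref{lem:koszul}. Identify $\Hom(\CC^k,E)$ with $E^{\oplus k}$ by
    evaluating on the standard basis. The bijection of Lemma~\ref{lem:koszul} then
    has matrix $H[\xx]$. Hence $H$ is $k$-regular. The claim about multiples of
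    $\tau_1$ follows from~\eqref{eq:subadditive}.
\end{proof}

\section{The topological bound is attained for large \texorpdfstring{$\tau$}{tau}}\label{sec:stable}

Here we turn formal solutions into regular matrices. Let $\Sep$ be the algebra of
functions on $\Conf_k$ that are finite sums of products
$g_1(x_1)\cdots g_k(x_k)$, where the $g_i\colon\CC^n\to\CC$ are continuous.

\subsection{Reduction to separated variables}

We first move all configurations into a compact subset of $\Conf_k$. The map that
we use is known in statistics as the spatial rank~\cite{mo}.

\begin{lemma}\label{lem:rank}
    For $\xx\in\Conf_k$ put $u_{ij}=(x_i-x_j)/|x_i-x_j|$ and
    $\rho_i=\sum_{j\neq i}u_{ij}$. Then $|\rho_i-\rho_l|\geq2$ for $i\neq l$.
\end{lemma}
\begin{proof}
    We use the real scalar product on $\CC^n$. For nonzero vectors $b$, $c$ at
    angle $\theta$,
    \[
        \Big\langle \frac{b}{|b|}-\frac{c}{|c|},\,b-c\Big\rangle
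        =(|b|+|c|)(1-\cos\theta)\geq0 .
    \]
    Taking $b=x_i-x_j$ and $c=x_l-x_j$ gives
    $\langle u_{ij}-u_{lj},u_{il}\rangle\geq0$ for $j\neq i,l$. Since
    $u_{il}-u_{li}=2u_{il}$, we get $\langle\rho_i-\rho_l,u_{il}\rangle\geq2$.
\end{proof}

\begin{proposition}\label{prop:separate}
    If there is a formal solution of type $(\tau,N)$, then there is one whose
    entries lie in~$\Sep$.
\end{proposition}
\begin{proof}
    By Assouad's theorem~\cite{assouad}, the space $\CC^n$ with the metric
    $|x-y|^{1/2}$ has a bi-Lipschitz embedding $\alpha$ into a finite-dimensional
    Euclidean space. Put $\kappa_{ij}=|\alpha(x_i)-\alpha(x_j)|^2$. Expanding the
    square shows that $\kappa_{ij}\in\Sep$, and for some constant $C$ we have
    \[
        C^{-1}|x_i-x_j|\leq\kappa_{ij}\leq C|x_i-x_j| .
    \]
    Consider the map $w\colon\Conf_k\to(\CC^n)^{k(k-1)}$ with components
    $w_{ij}=(x_i-x_j)/\kappa_{ij}$ for $i\neq j$. It is equivariant when $\Sk$
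    permutes the indices. Let $Y$ be the closure of its image. On $Y$ we have
    $C^{-1}\leq|w_{ij}|\leq C$. Hence $Y$ is compact, and the functions
    $\rho_i=\sum_{j\neq i}w_{ij}/|w_{ij}|$ are continuous on it. By
    Lemma~\ref{lem:rank} and continuity, they satisfy $|\rho_i-\rho_l|\geq2$ on all
    of $Y$. So they define an equivariant map $\rho\colon Y\to\Conf_k$.

    Let $S$ be a formal solution. Then $S\circ\rho$ is an equivariant matrix of
    rank $\tau k$ on the compact set $Y$, and every matrix uniformly close to it
    also has rank $\tau k$. By the Stone--Weierstrass theorem we can choose such a
    matrix $Q$ whose entries are polynomials in the real and imaginary parts of
    the coordinates. Averaging over $\Sk$ makes $Q$ equivariant, and does not
    increase its distance from $S\circ\rho$. Let $d$ bound the degrees of the
    entries of $Q$. The matrix
    \[
        \Big(\prod_{i<j}\kappa_{ij}\Big)^{d}\,Q(w(\xx))
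    \]
    has entries in $\Sep$. The scalar factor is symmetric and positive on
    $\Conf_k$, so this matrix is a formal solution.
\end{proof}

\subsection{Linearization}

For a continuous $g\colon\CC^n\to\CC$ write $\Sigma_g(\xx)=g(x_1)+\dots+g(x_k)$.

\begin{lemma}\label{lem:powersums}
    An equivariant $\tau k\times N$ matrix $S$ with entries in $\Sep$ is a finite
    sum of matrices of the form $\Sigma_{g_1}\cdots\Sigma_{g_r}\,G[\xx]$, where
    $r\geq1$ and $G$ is a continuous $\tau\times N$ matrix on $\CC^n$.
\end{lemma}
\begin{proof}
    Put $\mu(g_1,\dots,g_r)=\sum g_1(x_{i_1})\cdots g_r(x_{i_r})$, the sum being
    over distinct indices $i_1,\dots,i_r$ in $\{2,\dots,k\}$. The identity
    \[
        \mu(g_1,\dots,g_r)=\big(\Sigma_{g_r}-g_r(x_1)\big)\,\mu(g_1,\dots,g_{r-1})
        -\sum_{l<r}\mu(g_1,\dots,g_lg_r,\dots,g_{r-1})
    \]
    shows by induction that each $\mu(g_1,\dots,g_r)$ is a polynomial in functions
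    $\Sigma_g$ and functions of $x_1$ alone.

    The block $S_1$ is symmetric in $x_2,\dots,x_k$. Averaging over the
    permutations of these points, we write it as a sum of terms
    $G(x_1)\,\mu(g_1,\dots,g_{k-1})$, and hence as a sum of terms
    $\Sigma_{g_1}\cdots\Sigma_{g_r}G(x_1)$. The constant function $g=1/k$ has
    $\Sigma_g=1$, so we may assume $r\geq1$. By equivariance, $S_i$ is given by
    the same expression with $G(x_i)$ in place of $G(x_1)$.
\end{proof}

\begin{proposition}\label{prop:linearize}
    Suppose there is a formal solution $S$ of type $(\tau,N)$ with entries in
    $\Sep$. Then for some $m$ there is a $k$-regular matrix of size
    $(\tau+m\tau_1)\times(N+m\tau_1k)$.
\end{proposition}
\begin{proof}
    Let $H$ be the matrix~\eqref{eq:H} and put $q=\tau_1k$, so that $H[\xx]$ is an
    invertible $q\times q$ matrix for all $\xx\in\Conf_k$. For a function $g$ put
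    $T_g=H[\xx]^{-1}\,(gH)[\xx]$. This matrix is conjugate to the diagonal matrix
    in which each $g(x_i)$ appears $\tau_1$ times. Therefore
    \[
        \Sigma_g=\frac1{\tau_1}\tr T_g
        =\frac1{\tau_1}\sum_{l=1}^{q}\epsilon_l^{\mathsf T}\,T_g\,\epsilon_l,
    \]
    where $\epsilon_1,\dots,\epsilon_q$ is the standard basis of $\CC^q$.

    Substitute this into the expression from Lemma~\ref{lem:powersums}. Also write
    each $G$ as a sum of products $\gamma\lambda$, where $\gamma$ is a column of
    $\tau$ functions on $\CC^n$ and $\lambda$ is a constant row of length $N$.
    Then $S$ becomes a finite sum of terms
    \[
        \gamma[\xx]\,(\epsilon_{l_1}^{\mathsf T}T_{g_1}\epsilon_{l_1})\cdots
        (\epsilon_{l_r}^{\mathsf T}T_{g_r}\epsilon_{l_r})\,\lambda
        =L_0[\xx]\,H[\xx]^{-1}L_1[\xx]\cdots H[\xx]^{-1}L_r[\xx],
    \]
    where
    \[
        L_0=\gamma\,\epsilon_{l_1}^{\mathsf T},\qquad
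        L_j=g_jH\epsilon_{l_j}\epsilon_{l_{j+1}}^{\mathsf T}\quad(0<j<r),\qquad
        L_r=g_rH\epsilon_{l_r}\lambda
    \]
    are continuous matrices on $\CC^n$. Index the terms by $b$, write $r_b$ and
    $L_{b,j}$ for the data of the $b$-th term, and put $m=\sum_br_b$.

    Introduce vectors $z\in\CC^N$ and $u_{b,j}\in\CC^q$ for $1\leq j\leq r_b$,
    with the convention $u_{b,r_b+1}=z$. For $x\in\CC^n$ let
    $A(x)\colon\CC^{N+mq}\to\CC^{\tau+m\tau_1}$ be the linear map
    \[
        \big(z,(u_{b,j})\big)\mapsto
        \Big(\sum_bL_{b,0}(x)u_{b,1},\ \big(H(x)u_{b,j}-L_{b,j}(x)u_{b,j+1}\big)_{b,j}\Big).
    \]
    We claim that $A[\xx]$ is surjective for $\xx\in\Conf_k$. After reordering its
    rows, this says that the system
    \[
        \sum_bL_{b,0}[\xx]\,u_{b,1}=y,\qquad
        H[\xx]\,u_{b,j}-L_{b,j}[\xx]\,u_{b,j+1}=y_{b,j}
    \]
    is solvable for all right-hand sides. For any $z$, the second group of
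    equations determines $u_{b,r_b},\dots,u_{b,1}$ in turn, because $H[\xx]$ is
    invertible. The first equation then reads $S(\xx)z=y'$, where $y'$ does not
    depend on $z$. It has a solution because $S(\xx)$ has rank $\tau k$. So $A$ is
    $k$-regular.
\end{proof}

\begin{proposition}\label{prop:stable}
    We have $e(\tau)=\etop(\tau)$ for all sufficiently large $\tau$.
\end{proposition}
\begin{proof}
    Fix a residue class modulo $\tau_1$. Theorem~\ref{thm:haar} gives
    $e(\tau_1)=\etop(\tau_1)=0$. By~\eqref{eq:subadditive}, the nonnegative
    integers $e(\tau)$ and $\etop(\tau)$ are nonincreasing along this class. So
    they are eventually constant, say equal to $c$ and $c_{\mathrm{top}}$, and
    $c_{\mathrm{top}}\leq c$. Choose $\tau$ in the class with
    $\etop(\tau)=c_{\mathrm{top}}$. Propositions~\ref{prop:separate}
    and~\ref{prop:linearize} give an $m$ with
    $e(\tau+m\tau_1)\leq c_{\mathrm{top}}$. Hence $c=c_{\mathrm{top}}$. There are
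    finitely many residue classes, so the claim follows.
\end{proof}

\section{Estimates of the topological bound}\label{sec:estimates}

It remains to study $\etop$. By (C1) we can choose a homotopy equivalence
$B\to\UConf_k$, where $B$ is a finite complex of dimension $(2n-1)(k-1)$. We pull
$\xi$ back to $B$, and we regard each point of $B$ as a configuration $Z$.

\subsection{The order of \texorpdfstring{$\xi$}{xi}}

The following is the complex counterpart of the computation of the stable order of
the real bundle in~\cite{yang,cckn}. Its odd part is contained in those papers.

\begin{proposition}\label{prop:order}
    The class $[\xi]-k\in K(B)$ has order $s=\prod_{p\leq k}p^{n-1}$.
\end{proposition}
\begin{proof}
    Suppose that $m([\xi]-k)=0$. The real bundle underlying $\xi$ consists of two
    copies of the bundle in (C5), so $p^{n-1}$ divides $m$ for every odd prime
    $p\leq k$. Next, fix a set $Z_0$ of $k-2$ points outside the unit sphere. The
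    map $\RR\PP^{2n-1}\to\UConf_k$ given by $\pm v\mapsto\{v,-v\}\cup Z_0$ pulls
    $[\xi]-k$ back to $[L]-1$, where $L$ is the complexified tautological line
    bundle. This class has order $2^{n-1}$ by~\cite[Theorem~7.3]{adams}. So $s$
    divides $m$.

    We now show that $s([\xi]-k)=0$. For $y\in\CC^n$ let $\Lambda(y)$ be the
    exterior algebra of $\CC^n$ with the differential $y\wedge-$. This family of
    complexes represents the Bott class $\beta\in\widetilde K(S^{2n})$. For
    $0\leq t\leq1$, the complexes
    \[
        \bigoplus_{x\in Z}\Lambda(y-tx),\qquad (Z,y)\in B\times\CC^n,
    \]
    are exact outside a fixed compact set. So they all define the same class in
    $\widetilde K(B_+\wedge S^{2n})$, and taking $t=0$ shows that it is
    $[\xi]\beta$. Choose $\varepsilon>0$ such that the points of every $Z\in B$
    are more than $2\varepsilon$ apart, and view $S^{2n}$ as the one-point
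    compactification of the open ball of radius $\varepsilon$. Let
    $c\colon B_+\wedge S^{2n}\to S^{2n}$ send $(Z,y)$ to $y-x$ if
    $|y-x|<\varepsilon$ for some $x\in Z$, and to the base point otherwise. For
    $t=1$ and $|y-x|<\varepsilon$, all summands other than $\Lambda(y-x)$ are
    exact. By excision,
    \begin{equation}\label{eq:scanning}
        [\xi]\beta=c^*\beta .
    \end{equation}

    Let $p$ be a prime. For any vector bundle $\eta$ on a compact space, the
    exterior power $\lambda^p$ and the Adams operation $\psi^p$ satisfy
    \[
        \lambda^p([\eta]\beta)=(-1)^{p-1}p^{n-1}\psi^p([\eta])\beta .
    \]
    Indeed, products vanish in the reduced $K$-theory of a suspension, so there
    $\psi^p=(-1)^{p-1}p\lambda^p$. Since $\psi^p\beta=p^n\beta$, the formula holds
    after multiplication by $p$. It therefore holds over Grassmannians, whose
    $K$-theory has no torsion, and then in general by naturality.

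    Apply $\lambda^p$ to~\eqref{eq:scanning} and use the formula on both sides. By
    Bott periodicity we obtain $p^{n-1}\psi^p[\xi]=p^{n-1}[\xi]$. Thus $s[\xi]$ is
    fixed by $\psi^p$ for every prime $p\leq k$, and hence by $\psi^{k!}$. On
    characters of $\Sk$ we have $(\psi^{k!}\chi)(\sigma)=\chi(\sigma^{k!})=\chi(1)$,
    so $\psi^{k!}[\xi]=k$. This gives $s[\xi]=sk$.
\end{proof}

\begin{proposition}\label{prop:periodic}
    In the range $\tau\geq n$, the number $\etop(\tau)$ depends only on $\tau$
    modulo $s$, and it vanishes if and only if $s$ divides $\tau$.
\end{proposition}
\begin{proof}
    By Proposition~\ref{prop:order} it suffices to show that $\etop(\tau)\leq r$
    if and only if $r-\tau([\xi]-k)$ is the class of a vector bundle, necessarily
    of rank $r$. If a trivial bundle of rank $\tau k+r$ surjects onto
    $\xi^{\oplus\tau}$, then the kernel has this class. Conversely, if $\eta$ has
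    this class, then $\xi^{\oplus\tau}\oplus\eta$ is stably trivial. Its rank is
    at least $nk\geq\frac12\dim B$, so it is trivial.
\end{proof}

\subsection{Obstructions to generation}

\begin{lemma}\label{lem:obstruction}
    Let $d\geq0$. Suppose that $H_i(B;\FF_p)=0$ for all $i>d$ and all primes $p$.
    Then $\etop(\tau)\leq\lfloor d/2\rfloor$ for every $\tau$.
\end{lemma}
\begin{proof}
    Since $B$ is a finite complex, the universal coefficient theorem shows that
    its cohomology with any constant coefficients vanishes above degree $d$. Put
    $r=\lfloor d/2\rfloor$, and consider the bundle over $B$ of linear surjections
    from $\CC^{\tau k+r}$ to the fibers of $\xi^{\oplus\tau}$. Its fiber is
    homotopy equivalent to a complex Stiefel manifold, which is simple and
    $2r$-connected. The obstructions to a section therefore lie in degrees at
    least $2r+2>d$. Their coefficients are constant, because the structure group
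    $\GL_{\tau k}(\CC)$ is connected. So they all vanish.
\end{proof}

The next lemma is the Chern class argument of~\cite{bclz}, applied to $\tau$
copies of $\xi$.

\begin{lemma}\label{lem:chern}
    If $k$ is a prime that does not divide $\binom{\tau+n-2}{n-1}$, then
    $\etop(\tau)\geq(n-1)(k-1)$.
\end{lemma}
\begin{proof}
    The pullback of $\xi$ to $\Conf_k/(\ZZ/k)$ is
    $\bigoplus_{j=0}^{k-1}L^{\otimes j}$, where $L$ comes from a faithful
    character of $\ZZ/k$. Let $t$ be $c_1(L)$ modulo $k$. The total Chern class of
    this pullback is $\prod_j(1+jt)=1-t^{k-1}$. Hence the kernel of a surjection
    from a trivial bundle onto $\xi^{\oplus\tau}$ pulls back to a bundle with
    total Chern class $(1-t^{k-1})^{-\tau}$. This contains the term
    $\binom{\tau+n-2}{n-1}t^{(n-1)(k-1)}$, which is nonzero by (C4). So the kernel
    has rank at least $(n-1)(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
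    By Proposition~\ref{prop:stable} we can choose $\tau_0\geq n$ such that
    $e(\tau)=\etop(\tau)$ for all $\tau\geq\tau_0$. Point~\ref{it:period} is then
    Proposition~\ref{prop:periodic}. Point~\ref{it:general} is
    Lemma~\ref{lem:obstruction} with $d=\dim B$, because
    \[
        \lfloor(2n-1)(k-1)/2\rfloor=n(k-1)-\lfloor k/2\rfloor .
    \]

    By (C1), a nonzero homology class of weight $w\geq1$ has degree at most
    $(2n-1)(w-1)$. So a product of at least two of the generators in (C3), of
    total weight $k$, has degree at most $(2n-1)(k-2)$. Under the assumption of
    Point~\ref{it:composite} there is no generator of weight $k$ for any prime,
    and Lemma~\ref{lem:obstruction} applies with $d=(2n-1)(k-2)$.

    For $k=2$, the upper bound in Point~\ref{it:prime} is that of
    Point~\ref{it:general}. Let $k\leq2n+1$ be an odd prime. Generators of weight
    $k$ occur only for $p=k$. Their degrees have the form $2i(k-1)$ or
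    $2i(k-1)-1$ and are at most $(2n-1)(k-1)$, which forces $i\leq n-1$. The
    assumption $k\leq2n+1$ is equivalent to $(2n-1)(k-2)\leq2(n-1)(k-1)+1$. So
    Lemma~\ref{lem:obstruction} applies with $d=2(n-1)(k-1)+1$. The claim about
    equality follows from Lemma~\ref{lem:chern}.
\end{proof}

\begin{remark}
    For prime $k$, Lemma~\ref{lem:chern} applies to infinitely many $\tau$. So a
    bound on the excess that is valid for all large $\tau$ cannot be smaller than
    $(n-1)(k-1)$, and Point~\ref{it:general} is within $\lfloor(k-1)/2\rfloor$ of
    the best such bound. We do not know whether $\etop(\tau)\leq(n-1)(k-1)$ always
    holds. By Theorem~\ref{thm:main}, this question about vector bundles is all
    that stands in the way of extending the first line of~\eqref{eq:jk} to all $k$
    and all large $\tau$.
\end{remark}

\section{Holomorphic maps have excess at least \texorpdfstring{$(n-1)(k-1)$}{(n-1)(k-1)}}\label{sec:holomorphic}

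A holomorphic $k$-regular map gives $N$ equations for a certain union of linear
subspaces, which does not depend on the map. We bound the number of equations by
the cohomology of the complement. This is a standard method, used for
determinantal varieties in~\cite{bs}. In this section, cohomology has rational
coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:holomorphic}]
    After shrinking and translating $U$, we may assume that it is a ball centered
    at $0$ and that the map is given by the row span of a holomorphic
    $\tau\times N$ matrix $A(x)$. Let
    \[
        \Omega=\big\{(x_1,\dots,x_k,a_1,\dots,a_k)\in U^k\times(\CC^\tau)^k\ \big|\ x_1=0\big\}.
    \]
    This is a convex open subset of $\CC^\nu$, where $\nu=n(k-1)+\tau k$. Define
    $\Phi\colon\Omega\to\CC^N$ by $\Phi=\sum_ia_iA(x_i)$, viewing the $a_i$ as
    rows, and let $D=\Phi^{-1}(0)$. Any set of at most $k$ distinct points of $U$
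    has independent images. Therefore a point of $\Omega$ lies in $D$ if and only
    if
    \[
        \sum_{i\,:\,x_i=y}a_i=0\qquad\text{for every }y\in U .
    \]

    Stratify $D$ by the partition of $\{1,\dots,k\}$ that records which $x_i$
    coincide. The stratum of a partition with $r$ blocks is homeomorphic to
    $C_r\times\CC^{\tau(k-r)}$, where $C_r$ is the space of ordered
    $(r-1)$-tuples of distinct points of $U\setminus\{0\}$. The oriented manifold
    $C_r$ has real dimension $2n(r-1)$, and $\CC^n\times C_r$ is homeomorphic to
    $\Conf_r$. By (C2) and Poincar\'e duality, the lowest nonzero compactly
    supported cohomology of $C_r$ is in degree $r-1$. For the stratum, it is thus
    in degree $r-1+2\tau(k-r)$, which is at least $k$ when $r<k$.

    Let $D'\subset D$ be the closed union of the strata with $r<k$. Filtering $D'$
    by $r$ shows that $H^j_c(D')=0$ for $j\leq k-1$. Since $D\setminus D'=C_k$, we
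    get
    \[
        H_c^{k-1}(D)\simeq H_c^{k-1}(C_k)\neq0 .
    \]
    As $H_c^{k-1}(\Omega)=0$, this group injects into $H_c^k(\Omega\setminus D)$.
    By Poincar\'e duality, $H^{2\nu-k}(\Omega\setminus D)\neq0$.

    On the other hand, $\Omega\setminus D$ is covered by the $N$ open sets on
    which one of the coordinates of $\Phi$ is nonzero. All nonempty intersections
    of these sets are Stein manifolds of dimension $\nu$, and so they have no
    cohomology above degree $\nu$~\cite{af}. By the Mayer--Vietoris spectral
    sequence, $H^j(\Omega\setminus D)=0$ for $j>\nu+N-1$. Hence
    $2\nu-k\leq\nu+N-1$, that is,
    \[
        N\geq\nu-(k-1)=\tau k+(n-1)(k-1).\qedhere
    \]
\end{proof}

\subsection{Continuous maps below the holomorphic bound}

Micha{\l}ek and Miller~\cite[\S4]{mm} also asked whether a continuous $k$-regular
map can exist in dimensions where no polynomial one does. Their question concerns
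$\tau=1$, and we leave that case open. For Grassmannians the answer is yes.

\begin{example}[divisible $\tau$]
    Let $n\geq2$. If $\tau_1$ divides $\tau$, then Theorem~\ref{thm:haar} gives a
    real-analytic $k$-regular map of excess zero. A holomorphic one has excess at
    least $(n-1)(k-1)>0$.
\end{example}

\begin{example}[all large $\tau$]
    Let $n=7$ and $k=12$. The bound~\eqref{eq:jk} is $12\tau+76$, and a
    holomorphic map needs $N\geq12\tau+66$. Point~\ref{it:composite} of
    Theorem~\ref{thm:main} gives $N(\tau,7,12)\leq12\tau+65$ for every large
    $\tau$, with no divisibility assumption.
\end{example}

\end{document}
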